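\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NM}{\mathcal{N}}
\newcommand{\IM}{\mathcal{I}}
\newcommand{\QM}{\mathcal{Q}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sterile}{sterile}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Deciding whether a DAG model with latent variables\\
has inequality constraints is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed acyclic graph (DAG) with latent variables may impose
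inequalities on its observed distribution, in addition to the
equalities that define its nested Markov model. We prove that it is
NP-hard to decide from the graph whether any such inequality exists.
It is also NP-hard to decide whether quantum latent variables yield
more distributions than classical ones. The classification problem of
Henson, Lal and Pusey therefore has no polynomial-time solution unless
$\mathrm{P}=\mathrm{NP}$. We also show that the inequalities are due
to positivity alone: for every graph, a strictly positive discrete
distribution is nested Markov if and only if it has a latent variable
representation with signed weights.
\end{abstract}

\section{Introduction}

When some variables in a Bayesian network are hidden, the distribution
of the others is restricted in two ways. There are equality
constraints, which can be read from the graph and which define the
nested Markov model \citep{er19, rers23}. There may also be
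inequalities, such as that of \citet{bell64}, which the nested model
ignores. Graphs without inequalities are those for which the nested
model is exact, and only graphs with inequalities can distinguish
quantum from classical common causes. In this paper we show that
telling the two kinds of graph apart is computationally hard.

\begin{exm} \label{exm:tri}
Let $X_a,X_b,X_c$ take values in $\{-1,1\}$, and suppose that each
pair has its own latent parent and that there are no other edges. This
`triangle' has no equality constraints. However, it cannot produce the
distribution
\[
p(x_a,x_b,x_c)=\tfrac18(1+x_ax_b+x_ax_c+x_bx_c),
\]
under which all three variables equal one fair coin
\citep{fritz12, steudel15}.

The only obstacle is that probabilities must be non-negative. Let the
latent variables be independent uniform signs
$\xi_{ab},\xi_{ac},\xi_{bc}$, give $x_a$ the weight
$\frac12\{1+x_a(\xi_{ab}+\xi_{ac})\}$, and treat $x_b$ and $x_c$
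symmetrically. The weights for each variable sum to one, and the
expectation of their product is $p$.

Now add the edge $a\to b$. The latent parent of $a$ and $c$ can carry
the value of $X_a$, which $b$ learns along the new edge. The latent
parent of $b$ and $c$ can carry a random function
$x_a\mapsto(x_b,x_c)$. Every distribution is then attainable with
ordinary probabilities, so a single edge has removed all the
inequalities.
\end{exm}

The signed representation in this example extends to every graph
(Theorem \ref{thm:signed}). Our main result concerns whether the signs
can be avoided. From a Boolean formula we construct a graph with no
equality constraints. If the formula is unsatisfiable then the graph
can produce every distribution. If it is satisfiable then the graph
imposes an inequality, and quantum latent variables can violate it
(Theorem \ref{thm:main}).

\subsection{Earlier Work and the Present Contribution}

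\citet{hlp14} posed the problem of recognizing the graphs whose only
constraints are conditional independences, and gave a sufficient
condition based on four graph transformations. Conditions in the
opposite direction were developed by \citet{pienaar17} and by
\citet{khanna23}, who classified all but three of the structures with
four observed variables. \citet{ansanelli25} give further rules for
comparing structures. \citet{evans18} proved that the discrete nested
model captures all the equality constraints, and \citet{evans23} that
a discrete model has no inequalities exactly when it equals the model
of some DAG without latent variables. This last characterization is
exact, but it does not provide a test that can be applied to the
graph.

We show that no efficient test exists unless
$\mathrm{P}=\mathrm{NP}$. Moreover, unless
$\mathrm{NP}=\mathrm{coNP}$, no sound system of rules with short,
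efficiently checkable derivations can certify all the graphs without
inequalities. We know of no earlier hardness result for this problem,
or for the existence of a quantum advantage in a given graph. The
hardness theorem of \citet{pitowsky91} concerns a different question,
namely whether given probabilities belong to a correlation polytope.

Signed weights are known to reproduce all no-signalling distributions
in Bell experiments \citep{abramsky11, alsafi13}. \citet{becsi26}
study such weights in Bayesian networks and relate them to the nested
model; theirs is the closest work to Theorem \ref{thm:signed}. We are
not aware of an earlier proof that covers all graphs.

The parameterization of \citet{er19} builds
a distribution recursively, measuring configurations against a corner
point, and at each stage only a \emph{sterile} set of vertices needs
new joint parameters. We use their theorem directly to obtain the
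signed representation. The hardness proof loosely resembles the
parameterization. It compares configurations with
sets of configurations called hubs, and a departure from a
configuration has to be coordinated only on a sterile set, because the
other vertices that change can detect it from their parents. We also
use the embedding of a Bell test due to \citet{fritz12}, and the
hardness of approximating independent sets
\citep{hastad99, zuckerman07}.

Section \ref{sec:models} defines the models and Section
\ref{sec:signed} gives the signed representation. Section
\ref{sec:clash} develops one condition that forces inequalities and
another that excludes them. The main result is proved in Section
\ref{sec:hard}, and Section \ref{sec:exm} gives an example lying
between the two conditions.

\section{Graphs and Models} \label{sec:models}

Throughout, $\G$ is a DAG with observed vertices $V$ and latent
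vertices $u_j$, $j\in\Lambda$. We assume that latent vertices have no
parents; every marginal model arises from a graph of this form
\citep{evans16}. We write $\pa(v)$ for the \emph{observed} parents of
$v$, and $\pa(C)=\bigcup_{v\in C}\pa(v)$. Each $v\in V$ has a finite
state-space $\X_v$ with at least two elements. Let
$\X=\prod_v\X_v$, and let $\Delta$ be the set of all distributions on
$\X$.

\begin{dfn} \label{dfn:marg}
The \emph{marginal model} $\M(\G)$ consists of the distributions
\begin{equation} \label{eqn:marg}
p(x)=\sum_{\omega}\prod_{j\in\Lambda}\pi_j(\omega_j)
\prod_{v\in V}k_v(x_v\,|\,x_{\pa(v)},\omega).
\end{equation}
Here $\pi_j$ is a distribution on a finite set $\Omega_j$, and $k_v$
is a conditional distribution that depends on $\omega_j$ only if
$u_j\to v$. A \emph{signed model} is defined in the same way, except
that $\pi_j$ and $k_v$ may take any real values, subject to summing to
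one over $\omega_j$ and $x_v$ respectively.
\end{dfn}

Allowing infinite latent state-spaces does not enlarge $\M(\G)$
\citep{rosset18}. Let $\IM(\G)$ be the set of distributions satisfying
the conditional independences that d-separation gives among the
observed vertices. In the \emph{quantum model} $\QM(\G)$, each latent
vertex distributes a quantum state among its children, and each
observed vertex makes a measurement, chosen according to its observed
parents, on the systems it receives. We have
$\M(\G)\subseteq\QM(\G)\subseteq\IM(\G)$ \citep{hlp14}.

\subsection{The Nested Model}

We recall the terminology of \citet{er19}. Write $a\leftrightarrow b$
if $a$ and $b$ are distinct and have a common latent parent.

\begin{dfn}
A set of observed vertices is \emph{sterile} if no directed edge joins
two of its members. For $C\subseteq V$ let
$\sterile(C)=C\setminus\pa(C)$. The \emph{districts} of $C$ are the
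connected components of the bidirected graph on $C$.

The \emph{reachable} sets form the smallest family that contains $V$
and, together with any $C$, contains the districts of $C$ and the sets
$C\setminus\{h\}$ for $h\in\sterile(C)$. A reachable set with exactly
one district is \emph{intrinsic}.
\end{dfn}

A \emph{kernel for $C$} is a conditional distribution of $X_C$ given
$X_{\pa(C)\setminus C}$. It \emph{recursively factorizes} if
$|C|\le1$, or if both of the following hold. First, when $C$ has
several districts, the kernel is a product of recursively factorizing
kernels for them. Second, for each $h\in\sterile(C)$, its sum over
$x_h$ is a recursively factorizing kernel for $C\setminus\{h\}$. The
\emph{nested model} $\NM(\G)$ is the set of recursively factorizing
kernels for $V$. It contains $\M(\G)$.

\begin{dfn}
A \emph{consistent family} assigns to each reachable set $C$ a real
function $r_C$ of $x_{C\cup\pa(C)}$, with $r_\emptyset=1$, such that
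\begin{enumerate}[(R1)]
\item $r_C=\prod_D r_D$, where $D$ ranges over the districts of $C$;
\item $\sum_{x_h}r_C=r_{C\setminus\{h\}}$ for each $h\in\sterile(C)$.
\end{enumerate}
\end{dfn}

\begin{thm}[\citealp{er19}] \label{thm:er}
If $p\in\NM(\G)$ is strictly positive, then there is a consistent
family with $r_V=p$.
\end{thm}

Indeed, their Theorem 5.4 and Appendix C express $p$ as an alternating
sum, over subsets of $V$, of products of parameters attached to
intrinsic sets. The same expression with $C$ in place of $V$ defines
$r_C$, and (R1) and (R2) follow from their Lemmas 5.2 and 5.3. What
matters for us is that $r_C$ does not depend on the route by which $C$
is reached.

\section{Signed Latent Variable Models} \label{sec:signed}

Given a signed model and any $C\subseteq V$, let $Q_C$ be the right
hand side of (\ref{eqn:marg}) with the last product restricted to
$v\in C$. These functions satisfy (R2), because for
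$h\in\sterile(C)$ the variable $x_h$ occurs only in $k_h$. Also
$Q_{A\cup B}=Q_AQ_B$ for disjoint sets $A,B$ with no bidirected edge
between them, since the two factors involve different latent
variables. In particular (R1) holds.

The next lemma lets us adjust the functions $Q_C$ one set at a time.
Perturbations of a similar kind are used by \citet{evans18} to compute
a tangent cone; here we need an exact identity.

\begin{lem} \label{lem:cluster}
For each non-empty $S\subseteq V$ let $\kappa_S$ be a real function of
$x_{S\cup\pa(S)}$. Suppose that
\begin{enumerate}[(i)]
\item $\sum_{x_v}\kappa_{\{v\}}=1$ for each $v$;
\item $\sum_{x_h}\kappa_S=0$ whenever $|S|\ge2$ and
$h\in\sterile(S)$;
\item $\kappa_S=0$ if $S$ has more than one district.
\end{enumerate}
Then there is a signed model such that, for every $C\subseteq V$,
\begin{equation} \label{eqn:cluster}
Q_C=\sum_{\mathcal P}\prod_{S\in\mathcal P}\kappa_S,
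\end{equation}
where $\mathcal P$ ranges over the partitions of $C$.
\end{lem}

\begin{proof}
Fix $S$ with one district and $|S|\ge2$. The set $S\cup\pa(S)$ is the
disjoint union of $H=\sterile(S)$ and $T=\pa(S)$. By (ii), $\kappa_S$
is a finite sum of terms
\[
\prod_{h\in H}f_h(x_h)\prod_{t\in T}g_t(x_t)
\]
in which each $f_h$ sums to zero. For $v\in S\setminus H$, choose a
function $f_v$ on $\X_v$ that sums to zero and vanishes nowhere, and
write $g_v=f_v\cdot(g_v/f_v)$. Every $v\in S$ now has a factor $f_v$
that sums to zero. Each remaining factor is a function of one $x_t$
with $t\in T$, and we attach it to a child of $t$ in $S$. The term
becomes $\prod_{v\in S}\psi_v(x_v,x_{\pa(v)})$, where
$\sum_{x_v}\psi_v=0$.

Index the terms obtained from all such sets by $\gamma$, writing
$S_\gamma$ for the set and $\psi_{\gamma,v}$ for the factors. For each
$\gamma$ choose a spanning tree of bidirected edges on $S_\gamma$. For
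each edge $e$ of this tree, include an independent uniform sign
$\xi_{\gamma,e}$ in a latent parent common to the ends of $e$. Define
\[
k_v=\kappa_{\{v\}}+\sum_{\gamma:\,v\in S_\gamma}\psi_{\gamma,v}
\prod_{e\ni v}\xi_{\gamma,e},
\]
which sums to one over $x_v$.

In the expansion of $\prod_{v\in C}k_v$, each vertex selects either
$\kappa_{\{v\}}$ or one index $\gamma$. The resulting product of signs
has mean one if, for every $\gamma$ and every edge of its tree, both
ends or neither select $\gamma$. Otherwise it has mean zero. Since the
trees are connected, the surviving terms are those in which each
$\gamma$ is selected by all of $S_\gamma$ or by none of it. Their sum
is (\ref{eqn:cluster}).
\end{proof}

\begin{thm} \label{thm:signed}
A strictly positive distribution belongs to $\NM(\G)$ if and only if
it is given by a signed model for $\G$.
\end{thm}

\begin{proof}
($\Rightarrow$) Take the family $(r_C)$ of Theorem \ref{thm:er}. Let
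$\kappa_{\{v\}}=r_{\{v\}}$ if $\{v\}$ is reachable, and
$\kappa_{\{v\}}=1/|\X_v|$ otherwise. Let $\kappa_S=0$ for larger sets
that are not intrinsic. We choose the remaining functions, by
induction on $|C|$, so that $Q_C=r_C$ for every reachable $C$. By
(\ref{eqn:cluster}), $Q_C$ involves only the $\kappa_S$ with
$S\subseteq C$, so later choices do not disturb earlier equalities.

The case $|C|\le1$ holds by definition, and if $C$ has several
districts then the equality follows from (R1). Suppose that $C$ is
intrinsic and $|C|\ge2$. Apply Lemma \ref{lem:cluster} with all
functions not yet chosen set to zero, and denote the result by $Q'$.
For $h\in\sterile(C)$, (R2) and the induction hypothesis give
\[
\sum_{x_h}Q'_C=Q'_{C\setminus\{h\}}=r_{C\setminus\{h\}}
=\sum_{x_h}r_C.
\]
Hence $\kappa_C=r_C-Q'_C$ satisfies condition (ii), and this choice
makes $Q_C=r_C$. In the end $Q_V=p$.

($\Leftarrow$) Suppose $Q_V=p>0$. It is enough to show that $Q_C>0$
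for each reachable $C$, since these functions are then kernels, and
they recursively factorize by (R1) and (R2). Summation preserves
positivity, so it remains to consider a district $D$ of a set $C$ with
$Q_C>0$.

Order $C$ topologically, and let $C_i$ consist of its first $i$
vertices. Then $Q_{C_i}>0$ by (R2). As
$Q_{C_i}=Q_{C_i\cap D}\,Q_{C_i\setminus D}$, neither factor vanishes.
If the $i$th vertex lies in $D$ then
\[
Q_{C_i\cap D}/Q_{C_{i-1}\cap D}=Q_{C_i}/Q_{C_{i-1}}>0,
\]
and $Q_D$ is the product of these ratios.
\end{proof}

\begin{rmk}
The negative weights can all be moved into the latent distributions.
Give a function $f$, from the inputs $z$ of $k_v$ to $\X_v$, the
weight $\prod_zk_v(f(z)\,|\,z)$, and include $f$ in a latent parent of
$v$. A vertex with no latent parent already has $k_v=Q_{\{v\}}>0$.
Note also that the first half of the proof applies to any consistent
family, even if $r_V$ has zeros. We claim the converse only for
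positive distributions.
\end{rmk}

\section{Clashes and Partitions} \label{sec:clash}

We now return to ordinary probabilities. The \emph{blind set} $M_j$ of
$u_j$ is the set of observed vertices that are not children of $u_j$.
For the rest of the paper we assume that
\begin{equation} \label{eqn:blind}
|\Lambda|\ge3\quad\text{and the blind sets are pairwise disjoint.}
\end{equation}
Any two observed vertices then share a latent parent, so there are no
d-separations among them. Every non-empty reachable set is ancestral
and has a single district, so the margins of any distribution
recursively factorize. Thus
\begin{equation} \label{eqn:sat}
\NM(\G)=\IM(\G)=\Delta,
\end{equation}
and the question is whether $\M(\G)=\Delta$.

\begin{dfn}
Configurations $x,y\in\X$ \emph{clash at the vertex $v$} if
$x_{\pa(v)}=y_{\pa(v)}$ and $x_v\ne y_v$. They \emph{clash at
$j\in\Lambda$} if they clash at some vertex of $M_j$. Two subsets of
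$\X$ clash at $j$ if a member of one clashes at $j$ with a member of
the other.
\end{dfn}

The vertices at which $x$ and $y$ clash form a sterile set: if they
clash at $v$ and $v\to w$, then $x_{\pa(w)}\ne y_{\pa(w)}$.

By a \emph{product space} we mean $\Omega=\prod_{j\in\Lambda}\Omega_j$,
with each $\Omega_j$ finite, carrying a strictly positive product
distribution. Two points are \emph{$j$-neighbours} if they agree in
all coordinates except possibly the $j$th.

\begin{dfn}
A \emph{realization} of $p$ is a map $X$ from a product space to $\X$
that has distribution $p$, and such that $X(\omega)$ and $X(\omega')$
do not clash at $j$ whenever $\omega,\omega'$ are $j$-neighbours.
\end{dfn}

Every value of a realization lies in the support of $p$.

\begin{lem} \label{lem:real}
A distribution belongs to $\M(\G)$ if and only if it has a
realization.
\end{lem}

\begin{proof}
Let $X$ be a realization. If $v\in M_j$, the absence of clashes says
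that $X_v$ is a function of $X_{\pa(v)}$ and $(\omega_i)_{i\ne j}$. By
(\ref{eqn:blind}), these arguments all belong to parents of $v$. A
vertex in no blind set has access to the whole of $\omega$. Using
these functions as deterministic kernels in (\ref{eqn:marg})
reproduces $X$, by induction along a topological ordering.

Conversely, start from (\ref{eqn:marg}). Represent each $k_v$ by an
independent random function of its inputs, and include that function
in a latent parent of $v$. Discard latent states of probability zero.
The observed variables are now a function of $\omega$, and this
function is a realization.
\end{proof}

\subsection{Sterile Sets that Force Inequalities}

The first part of the next result is well known
\citep{steudel15, evans16}. The second is the argument given by
\citet{fritz12} for the triangle, applied to more vertices.

\begin{prop} \label{prop:yes}
If some sterile set meets every blind set, then $\M(\G)\ne\Delta$. If
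in addition $|\X_v|\ge4$ for all $v$, then $\M(\G)\ne\QM(\G)$.
\end{prop}

\begin{proof}
Choose $s_j\in M_j$ so that $S=\{s_j:j\in\Lambda\}$ is sterile. We use
distributions under which all variables outside $S$ are constant. The
observed parents of $s_j$ are then constant, so in any realization
$X_{s_j}$ does not depend on $\omega_j$.

Let all the variables in $S$ equal one fair coin. In a realization the
coin would depend on no coordinate of $\omega$, which is impossible.
This proves the first claim.

For the second, label three of the indices $1,2,3$. Let $u_2$ send a
fair bit $I_1$ to its children, and let $u_1$ send a fair bit $I_2$.
Let $u_3$ send a maximally entangled pair of qubits to $s_1$ and
$s_2$. For $i=1,2$, the vertex $s_i$ measures its qubit with setting
$I_i$, obtains $A_i\in\{-1,1\}$, and reports $(I_i,A_i)$. The other
vertices of $S$ report $(I_1,I_2)$. The standard measurements give
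\begin{equation} \label{eqn:chsh}
\sum_{i_1,i_2\in\{0,1\}}(-1)^{i_1i_2}\,
\mathbb{E}[A_1A_2\,|\,I_1=i_1,\,I_2=i_2]=2\sqrt2 .
\end{equation}

Suppose that this distribution has a realization. Since $I_1$ is
reported by every $s_j$ with $j\ne2$, it is a function of $\omega_2$
alone. Similarly $I_2$ is a function of $\omega_1$. Let $\rho$ denote
the other coordinates. Then $(I_1,I_2)$ is independent of $\rho$,
while $(I_1,A_1)$ is a function of $(\omega_2,\rho)$ and $(I_2,A_2)$
of $(\omega_1,\rho)$. The conditional expectation in (\ref{eqn:chsh})
is therefore the mean over $\rho$ of
\[
\mathbb{E}[A_1\,|\,I_1=i_1,\rho]\cdot\mathbb{E}[A_2\,|\,I_2=i_2,\rho].
\]
Both factors lie in $[-1,1]$, so the left hand side of
(\ref{eqn:chsh}) is at most 2 \citep{chsh69}, a contradiction.
\end{proof}

\subsection{Splittings}

To show that a graph has no inequalities we must realize every
distribution. We do this by partitioning the support and treating each
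class afresh.

\begin{dfn}
A \emph{splitting} of $p$ is a partition of its support into at least
two non-empty classes, together with a map $\phi$ from a product space
to the set of classes, such that
\begin{enumerate}[(i)]
\item $\phi$ equals each class $B$ with probability $p(B)$;
\item if $t,t'$ are $j$-neighbours and $\phi(t)\ne\phi(t')$, then the
classes $\phi(t)$ and $\phi(t')$ do not clash at $j$.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:glue}
If every distribution other than a point mass has a splitting, then
$\M(\G)=\Delta$.
\end{lem}

\begin{proof}
We construct a realization of $p$ by induction on the size of its
support. A point mass is realized by a constant map. Otherwise take a
splitting $\phi$. For each class $B$, the induction hypothesis gives a
realization $X^B(\omega^B)$ of $p(\cdot\,|\,B)$. Form the product
space whose $j$th coordinate consists of $t_j$ and all the
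$\omega^B_j$, drawn independently, and put
\[
X=X^{\phi(t)}(\omega^{\phi(t)}).
\]
This has distribution $p$. Consider two $j$-neighbours. If $\phi$
gives them the same class $B$, their images do not clash at $j$
because $X^B$ is a realization. If it gives them different classes,
their images lie in those classes, and do not clash at $j$ by (ii).
Now apply Lemma \ref{lem:real}.
\end{proof}

\subsection{Hubs}

\begin{dfn} \label{dfn:hub}
Let $N$ and $\alpha$ be positive integers and let $0<\eta\le1/2$. An
\emph{$(N,\alpha,\eta)$-system of hubs} for $p$ consists of a set
$J\subseteq\Lambda$ of size $N$ and disjoint sets
$K_1,\dots,K_s\subseteq\X$, where $1\le s\le4$, such that
\begin{enumerate}[(H1)]
\item $p(K_c)\ge\eta$ for each $c$;
\item distinct hubs do not clash at any $j\in J$;
\item for each $y\in\X$ there is a hub with which $\{y\}$ clashes at
no more than $\alpha$ elements of $J$.
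\end{enumerate}
We call $(N,\alpha,\eta)$ \emph{admissible} if
\begin{equation} \label{eqn:adm}
N\ge\frac{100\,d^3(\alpha+1)^2}{\eta^2},
\qquad\text{where }
d=\left\lceil\log_2\frac{8(N+1)^\alpha}{\eta}\right\rceil .
\end{equation}
\end{dfn}

Nothing is assumed about clashes within a hub, or between two
configurations outside the hubs. The hubs will act as buffers that
keep the other classes apart in the latent space. The next lemma,
proved in Appendix \ref{sec:cube}, shows that they are large enough to
do so.

\begin{lem} \label{lem:cube}
Let $(N,\alpha,\eta)$ be admissible, $|J|=N$ and $1\le s\le4$. Suppose
that numbers $p_c\ge\eta$ and $p_{c,T}\ge0$ have total one, where
$1\le c\le s$ and $T$ ranges over the subsets of $J$ of size at most
$\alpha$. Then $[0,1)^J$ can be partitioned into sets $R_c$ and
$R_{c,T}$ with these volumes, each a finite union of half-open boxes,
such that every $j$-neighbour of a point of $R_{c,T}$ lies
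\begin{enumerate}[(i)]
\item in $R_{c,T}$, if $j\in T$;
\item in $R_{c,T}\cup R_c$, if $j\notin T$.
\end{enumerate}
\end{lem}

\begin{prop} \label{prop:no}
If every distribution has a system of hubs with admissible parameters,
then $\M(\G)=\Delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:glue} it suffices to split a distribution $p$ that
is not a point mass. Shrinking hubs preserves (H2) and (H3), so we may
intersect them with the support of $p$. If a hub is then the whole
support, remove a least likely point from it. This leaves it with
probability at least $1/2\ge\eta$.

For each $y$ in the support but in no hub, choose a hub $K_c$ as in
(H3), and let $T$ be the set of $j\in J$ at which $\{y\}$ and $K_c$
clash. Let $L_{c,T}$ be the set of points that are given the pair
$(c,T)$. The hubs and the non-empty sets $L_{c,T}$ partition the
support into at least two classes. By construction, $L_{c,T}$ does not
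clash with $K_c$ at any $j\in J\setminus T$.

Apply Lemma \ref{lem:cube} with $p_c=p(K_c)$ and
$p_{c,T}=p(L_{c,T})$. Let $\phi$ equal $K_c$ on $R_c$ and $L_{c,T}$ on
$R_{c,T}$; regions of volume zero are empty. Cutting each coordinate
at the endpoints of all the boxes turns $[0,1)^J$ into a finite
product space. For $j\notin J$ we take a one-point space.

Suppose that $\phi$ differs at two $j$-neighbours, so that $j\in J$.
If both classes are hubs, they do not clash at $j$ by (H2). Otherwise
one of them is some $L_{c,T}$. Lemma \ref{lem:cube} then shows that
the other is $K_c$ and that $j\notin T$, so again there is no clash at
$j$. Hence $\phi$ is a splitting.
\end{proof}

\section{Hardness} \label{sec:hard}

We use the following theorem of \citet[][Theorem 1.1]{zuckerman07},
which derandomizes a result of \citet{hastad99}. We state it in the
gap form in which it is proved, with independent sets in place of
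cliques.

\begin{thm} \label{thm:zuck}
For each $\varepsilon>0$ there is a polynomial-time map from 3-CNF
formulas $\Phi$ to undirected graphs $\Gamma$, on $\nu\ge2$ vertices,
with the following property. If $\Phi$ is satisfiable then $\Gamma$
has an independent set of size at least $\nu^{1-\varepsilon}$.
Otherwise every independent set has size at most $\nu^{\varepsilon}$.
\end{thm}

\subsection{The Graph of a Formula}

Let $\Phi$ be a non-empty formula with at most $n$ variables and at
most $n$ clauses, each clause having three literals (repeats are
allowed). Write $\bar\ell$ for the negation of the literal $\ell$.
Obtain $\Gamma$ from Theorem \ref{thm:zuck} with $\varepsilon=1/10$.

Both the number of vertices and the independence number are
multiplicative under lexicographic products. Replacing $\Gamma$ by its
first sufficiently large power, we may therefore assume that
$\nu\ge\max(n^{20},\nu_0)$, for any fixed constant $\nu_0$. The size
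of $\Gamma$ remains polynomial in $n$. Put
\begin{equation} \label{eqn:par}
N=\lceil\nu^{9/10}\rceil,\qquad
\alpha=2\lfloor\nu^{1/10}\rfloor,\qquad
\eta=2^{-27}n^{-3}.
\end{equation}
Then $d=O(\nu^{1/10}\log\nu)$ and $\eta^{-2}=O(\nu^{3/10})$, so the
lower bound required in (\ref{eqn:adm}) is $O(\nu^{8/10}\log^3\nu)$.
The implied constants are absolute. We fix $\nu_0$ large enough that
$(N,\alpha,\eta)$ is always admissible.

Let $F$ be the DAG whose vertices are the pairs $(j,a)$, where
$1\le j\le N$ and $a$ is a vertex of $\Gamma$. We call $j$ the
\emph{level} of $(j,a)$. Distinct pairs $(i,a)$ and $(j,b)$ are joined
if $i=j$, or $a=b$, or $a$ and $b$ are adjacent in $\Gamma$. Edges are
directed according to the lexicographic order. A set is thus sterile
in $F$ exactly when its members have distinct levels, and their second
coordinates are distinct and independent in $\Gamma$. It follows that
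\begin{enumerate}[(F1)]
\item if $\Phi$ is satisfiable, some sterile set of $F$ meets every
level;
\item if $\Phi$ is unsatisfiable, every sterile set of $F$ has size at
most $\alpha/2$.
\end{enumerate}

\begin{dfn}
The graph $\G_\Phi$ has the following observed vertices.
\begin{enumerate}[(i)]
\item For each of the two literals $\ell$ of each variable, there is a
copy $F_\ell$ of $F$. Its vertices have no observed parents outside
$F_\ell$.
\item For each clause $C=\ell_1\vee\ell_2\vee\ell_3$, there are
vertices $o_{C,i,j}$, where $1\le i\le3$ and $1\le j\le N$. The
observed parents of $o_{C,i,j}$ are all the vertices of
$F_{\bar\ell_i}$.
\end{enumerate}
The latent vertices are specified by their blind sets. For each
variable $z$, each clause $C$, and $1\le j\le N$, these are
\begin{align*}
M_{z,j}&=(\text{level $j$ of }F_z)\cup(\text{level $j$ of }F_{\bar z}),\\
M_{C,j}&=\{o_{C,1,j},\,o_{C,2,j},\,o_{C,3,j}\}.
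\end{align*}
\end{dfn}

The blind sets partition the observed vertices, and (\ref{eqn:blind})
holds. The graph is acyclic and can be constructed in polynomial time.

\subsection{Main Results}

The next two lemmas verify the hypotheses of Propositions
\ref{prop:yes} and \ref{prop:no} respectively.

\begin{lem} \label{lem:sat}
If $\Phi$ is satisfiable, then some sterile set of $\G_\Phi$ meets
every blind set.
\end{lem}

\begin{proof}
Fix a satisfying assignment. For each true literal $\ell$, use (F1) to
choose a sterile subset of $F_\ell$ that meets every level. For each
clause $C$, choose $i$ such that $\ell_i$ is true, and take the
vertices $o_{C,i,j}$ for all $j$. The union of these sets meets every
blind set. It is sterile, because the observed parents of a chosen
$o_{C,i,j}$ lie in $F_{\bar\ell_i}$, from which nothing was chosen.
\end{proof}

\begin{lem} \label{lem:unsat}
If $\Phi$ is unsatisfiable, then every distribution $p$ has an
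$(N,\alpha,\eta)$-system of hubs in $\G_\Phi$, with the parameters
(\ref{eqn:par}).
\end{lem}

\begin{proof}
Let $Y_\ell(x)$ be the restriction of $x$ to $F_\ell$, and let
$\theta=2^{-13}/n$. Call a value of $Y_\ell$ \emph{heavy} if its
probability under $p$ is at least $\theta$, and \emph{light}
otherwise. For each variable $z$ and each clause
$C=\ell_1\vee\ell_2\vee\ell_3$, define
\begin{align*}
E_z&=\{x: Y_z(x)\text{ and }Y_{\bar z}(x)\text{ are both heavy}\},\\
E_C&=\{x: Y_{\bar\ell_i}(x)\text{ is light for }i=1,2,3\}.
\end{align*}
These events cover $\X$. To see this, suppose that $x$ lies in no
$E_z$. For each variable choose a literal $\ell$ such that $Y_\ell(x)$
is light, and declare it true. This assignment falsifies some clause
$C$. The negations of the literals of $C$ are then among those chosen,
so $x\in E_C$.

One of the events therefore has probability at least $1/(2n)$. There
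are two cases.

\medskip

\emph{Case 1: $p(E_z)\ge1/(2n)$ for a variable $z$.} Each of $Y_z$ and
$Y_{\bar z}$ has at most $1/\theta$ heavy values. Hence some pair of
values has joint probability at least $\theta^2/(2n)=\eta$. Let $K_1$
be the set of configurations with this pair of values. We take it as
the only hub, with $J=\{(z,j):1\le j\le N\}$. Then (H1) holds and (H2)
is vacuous.

The blind sets indexed by $J$ lie in $F_z\cup F_{\bar z}$. This set
contains the observed parents of its members, and all elements of
$K_1$ agree on it. For any $y$, the vertices of $F_z\cup F_{\bar z}$
at which $y$ clashes with $x$ are therefore the same for every
$x\in K_1$. They form a sterile set, so by (F2) there are at most
$\alpha$ of them. This proves (H3).

\medskip

\emph{Case 2: $p(E_C)\ge1/(2n)$ for a clause $C$.} Let
$p'=p(\cdot\,|\,E_C)$, and abbreviate $Y_{\bar\ell_i}$ to $Y_i$. Under
$p'$ only light values of $Y_i$ occur, and each has probability at
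most $2n\theta=2^{-12}$.

Give each value $w$ of $Y_i$ a colour $\chi_i(w)\in\{1,2,3,4\}$,
uniformly and independently for all pairs $(i,w)$. Put
\[
K_c=\{x:\chi_i(Y_i(x))=c\text{ for }i=1,2,3\},\qquad Z_c=p'(K_c).
\]
Then $\mathbb{E}Z_c=4^{-3}$. Two configurations that differ in all
three $Y_i$ both lie in $K_c$ with probability $4^{-6}$, and any two
do so with probability at most $4^{-3}$. Two independent draws from
$p'$ agree in some $Y_i$ with probability at most $3\cdot2^{-12}$.
Consequently
\[
\operatorname{Var}Z_c\le3\cdot2^{-12}\cdot4^{-3}=3\cdot2^{-18}.
\]
By Chebyshev's inequality, $Z_c<2^{-7}$ has probability at most
$3/16$. We may therefore fix a colouring for which $Z_c\ge2^{-7}$ for
all four colours. The sets $K_c$ are disjoint, and
$p(K_c)\ge2^{-8}/n\ge\eta$, which is (H1).

Take $J=\{(C,j):1\le j\le N\}$. Given $y\in\X$, let $c$ be any colour
different from the three colours $\chi_i(Y_i(y))$. For every
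$x\in K_c$ and every $i$ we have $Y_i(x)\ne Y_i(y)$. Since $Y_i$ is
the configuration of the observed parents of $o_{C,i,j}$, the points
$x$ and $y$ do not clash at any element of $J$. This proves (H3).
Taking $y$ in a hub $K_{c'}$ with $c'\ne c$ proves (H2).
\end{proof}

\begin{thm} \label{thm:main}
There is a polynomial-time map $\Phi\mapsto\G_\Phi$ from 3-CNF
formulas to DAGs with latent variables such that, for all finite
state-spaces with at least two elements,
$\NM(\G_\Phi)=\IM(\G_\Phi)=\Delta$ and the following hold.
\begin{enumerate}[(a)]
\item If $\Phi$ is unsatisfiable, then
$\M(\G_\Phi)=\QM(\G_\Phi)=\Delta$.
\item If $\Phi$ is satisfiable, then $\M(\G_\Phi)\ne\Delta$. If also
every state-space has at least four elements, then
$\M(\G_\Phi)\ne\QM(\G_\Phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is (\ref{eqn:sat}). Part (a) follows from Lemma
\ref{lem:unsat} and Proposition \ref{prop:no}, because the parameters
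(\ref{eqn:par}) are admissible and
$\M(\G_\Phi)\subseteq\QM(\G_\Phi)\subseteq\Delta$. Part (b) follows
from Lemma \ref{lem:sat} and Proposition \ref{prop:yes}.
\end{proof}

\begin{cor} \label{cor:main}
Given a DAG $\G$ with latent variables, it is NP-hard to decide
whether there are finite state-spaces for which
\begin{enumerate}[(a)]
\item $\M(\G)\ne\NM(\G)$.
\end{enumerate}
The same is true for each of the following properties:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $\M(\G)\ne\IM(\G)$;
\item $\M(\G)$ is not the model of any DAG on $V$ without latent
variables;
\item $\M(\G)\ne\QM(\G)$.
\end{enumerate}
Problems (a)--(c) remain NP-hard if all observed variables are
required to be binary, and (d) if they all have four states. Unless
$\mathrm{NP}=\mathrm{coNP}$, none of these problems has certificates
for its negative instances that are of polynomial length and can be
checked in polynomial time.
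\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, each of (a), (b) and (d) holds for
$\G_\Phi$ exactly when $\Phi$ is satisfiable. For (c), note that
$\Delta$ is the model of a complete DAG, and that any other DAG makes
some pair of variables conditionally independent. In $\M(\G_\Phi)$ any
given pair can equal one fair coin while all other variables are
constant. So $\M(\G_\Phi)$ is a DAG model only if it equals $\Delta$.
Finally, certificates of the stated kind would put unsatisfiability
in NP.
\end{proof}

\section{An Example} \label{sec:exm}

One might hope that the condition in Proposition \ref{prop:yes} is
necessary for inequalities as well as sufficient, which would make
hubs and Theorem \ref{thm:zuck} unnecessary. It is not.

Take two complete DAGs, with vertices in the orders $a_1,a_2,a_3$ and
$b_1,b_2,b_3$, and three latent vertices with blind sets
$M_j=\{a_j,b_j\}$. A sterile set has at most two elements, so it
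cannot meet all three blind sets. Consider a distribution whose
support is
\[
x=(000,\,000),\qquad y=(100,\,001),\qquad z=(001,\,010),
\]
where the values of the $a_j$ are listed first. The pair $x,y$ clashes
at the indices 1 and 3, the pair $x,z$ at 2 and 3, and the pair $y,z$
at 1 and 2. In a realization, therefore, the event $X=x$ does not
depend on the third coordinate, $X=y$ does not depend on the first,
and $X=z$ does not depend on the second.

Choose points $\omega,\omega',\omega''$ that are mapped to $x,y,z$
respectively, and consider the image of
$(\omega_1,\omega'_2,\omega''_3)$. If it is $x$, then
$(\omega_1,\omega'_2,\omega'_3)$ is mapped to both $x$ and $y$. If it
is $y$, then $(\omega''_1,\omega'_2,\omega''_3)$ is mapped to both $y$
and $z$. If it is $z$, then $(\omega_1,\omega_2,\omega''_3)$ is mapped
to both $z$ and $x$. Hence there is no realization, and this graph has
inequality constraints.

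The reduction avoids such intermediate graphs, and we do not classify
them. In particular, we give no matching upper bound for the problems
in Corollary \ref{cor:main}, and we do not decide whether every graph
with inequality constraints has a quantum advantage.

\appendix

\section{Partitions of the Cube} \label{sec:cube}

The proof of Lemma \ref{lem:cube} rests on the fact, familiar from
collective coin flipping \citep{benor85}, that a few voters can rarely
change a large majority vote.

\begin{proof}[Proof of Lemma \ref{lem:cube}]
Let $b$ be the least odd integer with
$b\ge64\,d^2(\alpha+1)^2/\eta^2$. By (\ref{eqn:adm}) we have
$db\le N$, so we can choose disjoint sets $B_1,\dots,B_d\subseteq J$
of size $b$. Let $\sigma_j(t)=1$ if $t_j\ge1/2$, and $\sigma_j(t)=-1$
otherwise. For $e\in\{-1,1\}^d$ and $|T|\le\alpha$, define a
\emph{cell} and its \emph{$T$-core} by
\begin{align*}
W_e&=\Big\{t: e_k\sum_{j\in B_k}\sigma_j(t)>0
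\text{ for all }k\Big\},\\
W_{e,T}&=\Big\{t: e_k\sum_{j\in B_k\setminus T}\sigma_j(t)\ge\alpha+3
\text{ for all }k\Big\}.
\end{align*}
Since $b$ is odd, the cells partition the cube, and each has volume
$2^{-d}$. Membership of $W_{e,T}$ does not depend on the coordinates
in $T$. On $W_{e,T}$ we have $e_k\sum_{j\in B_k}\sigma_j\ge3$ for all
$k$, and changing one coordinate alters such a sum by at most 2. So
every point of $W_{e,T}$ lies in $W_e$, as do all its neighbours.

We next bound the volume of a core. It contains the set on which
$e_k\sum_{j\in B_k}\sigma_j\ge2\alpha+3$ for all $k$. A sum of $b$
independent uniform signs is odd and symmetric, and takes any given
value with probability at most $b^{-1/2}$. The volume of $W_{e,T}$ is
therefore at least
\[
\Big(\frac12-\frac{\alpha+1}{\sqrt b}\Big)^{d}
\ge2^{-d}\Big(1-\frac{2d(\alpha+1)}{\sqrt b}\Big)
\ge2^{-d}(1-\eta/4).
\]

Allot $\lceil2^dp_{c,T}/(1-\eta/4)\rceil$ cells to each pair $(c,T)$,
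using no cell twice. To check that there are enough cells, put
$\lambda=\sum_{c,T}p_{c,T}\le1-\eta$. There are at most
$4(N+1)^\alpha$ pairs, so the total volume needed is at most
\begin{equation} \label{eqn:vol}
\frac{\lambda}{1-\eta/4}+4(N+1)^\alpha\,2^{-d}
\le\Big(\lambda+\frac\eta2\Big)+\frac\eta2=\lambda+\eta\le1.
\end{equation}

The $T$-cores of the cells allotted to $(c,T)$ have total volume at
least $p_{c,T}$. Choose $i\in J\setminus T$, and let $R_{c,T}$ be the
intersection of their union with $\{t_i<\tau\}$, where $\tau$ is
chosen to make the volume exactly $p_{c,T}$. Assign the rest of these
cells to $R_c$. Property (i) holds because membership of $R_{c,T}$
does not depend on the coordinates in $T$. Property (ii) holds because
a neighbour of a point in a core lies in the same cell.

By (\ref{eqn:vol}), the volume assigned so far to any $R_c$ is at most
$\eta\le p_c$. The cells that were not allotted have volume equal to
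the sum of the shortfalls. Divide them among the sets $R_c$, using
thresholds on any one coordinate, so that each $R_c$ has volume $p_c$.
This does not affect (i) or (ii), and all the sets constructed are
finite unions of half-open boxes.
\end{proof}

\end{document}
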